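\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\Area}{\mathcal L^2}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
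\newcommand{\dimBl}{\underline{\dim}_{\mathrm B}}
\newcommand{\dimBu}{\overline{\dim}_{\mathrm B}}

\title{A Short Proof of the Uniform Dimension Theorem\\ for SLE in Natural Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<\kappa<8$ and $d=1+\kappa/8$. Zhan recently proved that, almost
surely, naturally parametrized SLE$_\kappa$ multiplies the Hausdorff and
packing dimensions of all time sets, and the box dimensions of all bounded
time sets, by $d$. We give a short proof of this theorem in each of its
three settings: the whole plane, the half-plane, and bounded piecewise $C^1$
Jordan domains (with his endpoint condition for box dimensions).
Our estimates hold uniformly over conformal images of the half-plane, so one
argument treats all three curves. The one-point Green's function and the
Markov property replace the multipoint and crossing estimates of the
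original proof.
\end{abstract}

\section{Introduction}

The Schramm--Loewner evolution SLE$_\kappa$ \cite{Schramm} is a random planar
curve characterized by conformal invariance and a domain Markov property.
We refer to \cite{RS,Lawler} for the basic theory.

Fix $\kappa\in(0,8)$. The trace then has dimension $d=1+\kappa/8$
\cite{Beffara}, and its $d$-dimensional Minkowski content can serve as a time
parameter, called natural time \cite{LR}. In natural time, two-sided
whole-plane SLE$_\kappa$ from $\infty$ to $\infty$ through $0$ becomes a
self-similar process $\eta:\R\to\C$ with stationary increments and
$\eta(0)=0$ \cite[Corollary~4.7]{ZhanLoop}. It is known as \emph{sssi SLE$_\kappa$}.

Kaufman \cite{Kaufman} showed that planar Brownian motion doubles the
Hausdorff dimension of all time sets at once. The following three analogues
for SLE are due to Zhan \cite[Theorems~1.1--1.3]{ZhanUniform}, and our purpose
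is to give them a simpler proof. We denote Hausdorff, packing, lower box and
upper box dimension by $\dimH$, $\dimP$, $\dimBl$ and $\dimBu$. Time sets need
not be measurable.

\begin{theorem}\label{thm:main}
Almost surely, sssi SLE$_\kappa$ satisfies
\begin{equation}\label{eq:main}
 \mathfrak D(\eta(A))=d\,\mathfrak D(A)
\end{equation}
for all $A\subset\R$ when $\mathfrak D\in\{\dimH,\dimP\}$, and for all bounded
$A\subset\R$ when $\mathfrak D\in\{\dimBl,\dimBu\}$.
\end{theorem}

\begin{theorem}\label{thm:chordal}
The same holds, with $A\subset[0,\infty)$, for chordal SLE$_\kappa$ from $0$
to $\infty$ in the upper half-plane $\HH$, parametrized by Minkowski content.
\end{theorem}

An arc is \emph{regular $C^1$} if it has an injective $C^1$ parametrization on
$[0,1]$ with nonvanishing derivative. For a Jordan domain bounded by finitely
many such arcs, the \emph{endpoint condition} at a boundary point means that
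the interior angle there lies in $(0,2\pi]$. It can fail only where two of
the arcs meet.

\begin{theorem}\label{thm:smooth}
Let $D$ be a bounded Jordan domain whose boundary consists of finitely many
regular $C^1$ arcs, and let $a\ne b$ be points of $\partial D$. Almost surely,
chordal SLE$_\kappa$ in $D$ from $a$ to $b$ has a parametrization
$\gamma_D:[0,L]\to\overline D$ by Minkowski content, with $0<L<\infty$,
$\gamma_D(0)=a$ and $\gamma_D(L)=b$, and $\gamma_D$ satisfies \eqref{eq:main}
for all $A\subset[0,L]$ and $\mathfrak D\in\{\dimH,\dimP\}$. If the endpoint
condition holds at $a$ and at $b$, this is also true for
$\mathfrak D\in\{\dimBl,\dimBu\}$.
\end{theorem}

As in \cite{ZhanUniform}, Kaufman's covering argument reduces these theorems
to two estimates: the curve spends time at most $r^{d-o(1)}$ in each ball of
radius $r$, and it is H\"older of every order below $1/d$.
In \cite{ZhanUniform}, the first estimate comes from the multipoint bound of
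Rezaei and Zhan \cite{RZ} and a whole-plane version of it. The second is
quoted from \cite{ZhanHolder} for $\eta$, and is carried to $\HH$ by a coupling
and a boundary crossing estimate. Both are then carried to $D$ through
boundary charts and an unfolding of corners. Sharper estimates are known at a
higher cost. Holden and Yuan \cite{HY} found the exact modulus of continuity
of $\eta$. Zhan \cite{ZhanExp} obtained the occupation bound
$r^d(\log(1/r))^{1-d/2}$ in the plane and the half-plane from a tail estimate
of \cite{OAI}.

We avoid the transfers between curves by working throughout with
$F\circ\gamma$, where $\gamma$ is chordal SLE$_\kappa$ in $\HH$ in
\emph{capacity} time and $F$ is a conformal map. Restarting the curve only
changes $F$, so an estimate which is uniform in $F$ can be iterated. It is
therefore enough to prove two statements with probability $1/2$.
\begin{enumerate}
\item Between capacity times $\delta$ and $T$, the curve $F\circ\gamma$ spends
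natural time at most $Cr^d(\log(T/\delta))^{1-d/2}$ in a given set of area
$r^2$. This follows from H\"older's inequality, because $\int|F'|^2$ is an area.
\item In unit capacity time, $F\circ\gamma$ accumulates natural time at least
$c|F'(i)|^d$. This holds because $\gamma$ spends some natural time in a compact
subset of $\HH$.
\end{enumerate}
Iteration gives the two estimates, up to logarithms of the capacity scale.
These logarithms are harmless, since natural time is a H\"older function of
capacity time, of some order whose value plays no role. In $\HH$ this last
fact is part of the theorem of Lawler and Rezaei which defines natural time.
We use no multipoint or crossing estimate, and no earlier result on H\"older
continuity in natural time.

Several of the tools are borrowed. The iteration in
Section~\ref{sec:occupation} is the one behind Khas'minskii's lemma \cite{Kh}.
The exponent $2/(2-d)$ in our use of H\"older's inequality also governs the
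tail bounds of \cite{OAI,ZhanExp}, and we claim no priority for that inequality
by itself. Garban, Rohde and Schramm \cite{GRS} used the finiteness of area to
control SLE in arbitrary domains. The distortion and chaining steps of
Section~\ref{sec:holder} are standard for capacity time \cite{RS,JVL}, and lower
bounds on content by repeated trials appear, for spatial crossings, in
\cite{ZhanHolder,HY}. Proposition~\ref{prop:criterion} and
Sections~\ref{sec:content} and~\ref{sec:local} are condensed forms of arguments
in \cite{ZhanUniform}, from which we also take the use of reversibility at $b$.

Section~\ref{sec:prelim} contains the covering criterion and the facts about
natural time that we need. Sections~\ref{sec:occupation} and~\ref{sec:holder}
prove the two estimates and deduce Theorems~\ref{thm:main}
and~\ref{thm:chordal}. Sections~\ref{sec:content} and~\ref{sec:smooth} prove
Theorem~\ref{thm:smooth}, and Section~\ref{sec:local} recovers the local
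dimension of the occupation measure.

We write $\Leb$ and $\Area$ for length and area. Conformal maps are injective.
Constants in $\lesssim$ and $\asymp$ depend only on $\kappa$. A constant $C$ may
change from line to line and may depend on the sample path and on the data
fixed in the argument, but never on the scale.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dimensions and a covering criterion}

Let $\Nc(S,r)$ be the smallest number of sets of diameter at most $r$ which
cover a bounded set $S$. The box dimensions of $S$ are the lower and upper
limits of $\log\Nc(S,r)/\log(1/r)$ as $r\downarrow0$. The packing dimension of a
set is the infimum of $\sup_j\dimBu S_j$ over its countable covers by bounded
sets $S_j$. Hausdorff and packing dimensions are countably stable; see
\cite{Falconer}.

Call a curve $\xi:I\to\C$ on a compact interval \emph{balanced} if
\begin{itemize}
\item[(H)] $\xi$ is $\alpha$-H\"older for each $\alpha\in(0,1/d)$, and
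\item[(O)] $\sup_{z\in\C}\Leb\bigl(\xi^{-1}(B(z,r))\bigr)=O(r^\beta)$ as
$r\downarrow0$, for each $\beta\in(0,d)$.
\end{itemize}
Restrictions, time reversals and finite concatenations of balanced curves are
balanced.

\begin{proposition}\label{prop:criterion}
A balanced curve $\xi:I\to\C$ satisfies \eqref{eq:main} for all $A\subset I$ and
all four dimensions.
\end{proposition}

\begin{proof}
An $\alpha$-H\"older map multiplies each of these dimensions by at most
$1/\alpha$, so (H) gives $\mathfrak D(\xi(A))\le d\,\mathfrak D(A)$.

Given $\eps>0$, choose $\alpha<1/d$ and $\beta<d$ with $d\alpha\beta\ge d-\eps$.
Let $S\subset\C$ have diameter at most $r\le1$, and cut $I$ into intervals of
length $r^d$, the last one possibly shorter. By (H), those which meet
$\xi^{-1}(S)$ are mapped into one ball of radius $Cr^{d\alpha}$. By (O), their
total length is at most $Cr^{d-\eps}$. Hence $\xi^{-1}(S)$ is covered by at most
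$Cr^{-\eps}$ intervals of length $r^d$.

It follows that $\Nc(A,r^d)\le Cr^{-\eps}\Nc(\xi(A),r)$. As $\eps$ is arbitrary,
$d\,\mathfrak D(A)\le\mathfrak D(\xi(A))$ for both box dimensions. Applying this
to the sets $\xi^{-1}(S_j)$, where the $S_j$ cover $\xi(A)$, gives the same
inequality for $\dimP$. Finally, if $q>\dimH\xi(A)$, cover $\xi(A)$ by sets of
diameters at most $r_j\in(0,1]$ with $\sum_jr_j^q$ arbitrarily small. The
resulting intervals cover $A$, and the $(q+\eps)/d$-th powers of their lengths
sum to at most $C\sum_jr_j^q$. Thus $d\dimH A\le q+\eps$.
\end{proof}

\subsection{Minkowski content and natural parametrization}

Let $S^h$ be the open $h$-neighborhood of $S\subset\C$. The upper and lower
limits of $h^{d-2}\Area(S^h)$ as $h\downarrow0$ are denoted by
$\overline{\Cont}(S)$ and $\underline{\Cont}(S)$, and by $\Cont(S)$ when they
agree. A curve $\xi$ is \emph{parametrized by Minkowski content} if
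$\Cont(\xi([s,t]))=t-s$ for all $s\le t$.

From now on, $\gamma$ is chordal SLE$_\kappa$ in $\HH$ in capacity time. Thus
$\partial_tg_t=2/(g_t-W_t)$, where $W$ is $\sqrt\kappa$ times a Brownian motion
with augmented filtration $(\F_t)$, and $\gamma(t)=\lim_{y\downarrow0}f_t(iy)$,
where $f_t(z)=g_t^{-1}(z+W_t)$. We use the following basic properties \cite{RS}.
The curve is continuous, never returns to $0$, and tends to $\infty$. For
$\ell>0$, the curve $t\mapsto\gamma(\ell^2t)/\ell$ has the law of $\gamma$. The
map $f_t$ extends continuously to $\overline\HH$, with
$f_t(\R)\subset\R\cup\gamma([0,t])$. If $\tau$ is a finite stopping time, then
$W_{\tau+\cdot}-W_\tau$ drives an SLE$_\kappa$ curve $\gamma^\tau$ independent of
$\F_\tau$, and $\gamma(\tau+u)=f_\tau(\gamma^\tau(u))$. A superscript $\tau$
marks objects built from $\gamma^\tau$.

We quote two facts from the construction of natural time by Lawler and Rezaei
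\cite[Theorems~1.1 and~3.1, Section~3.2]{LR}.
\begin{itemize}
\item[(N1)] Almost surely, $\Theta_t=\Cont(\gamma([0,t]))$ exists for all $t$,
is strictly increasing, and satisfies $\Cont(\gamma([s,t]))=\Theta_t-\Theta_s$.
On bounded intervals, $\Theta$ is H\"older of some positive order.
\item[(N2)] Let $\mu$ be the image of the measure $\mathrm d\Theta$ under
$\gamma$. Almost surely, $\mu(\R)=0$ and $\mu(\gamma([0,t]))=\Theta_t$ for all
$t$. The measure $\EE\mu$ has density
$G(z)=c_\kappa(\Im z)^{d-2}(\sin\arg z)^{8/\kappa-1}$ on $\HH$.
\end{itemize}
Since $\kappa/8+8/\kappa\ge2$, we have
\begin{equation}\label{eq:green}
 G(z)=c_\kappa|z|^{d-2}(\sin\arg z)^{\kappa/8+8/\kappa-2}\lesssim|z|^{d-2}.
\end{equation}

For a conformal map $F:\HH\to\C$, define a measure on $[0,\infty)$ by
\[
 \nu_F(\mathrm dt)=\ind_{\{\gamma(t)\in\HH\}}|F'(\gamma(t))|^d\dd\Theta_t .
\]
It has no atoms and charges every nondegenerate interval. The next lemma
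records the usual conformal covariance and Markov property of natural time.

\begin{lemma}\label{lem:covariance}
Let $\tau$ be a finite stopping time. Almost surely, the following hold for
every conformal map $F:\HH\to\C$.
\begin{enumerate}
\item[(i)] If $E$ is a finite union of compact intervals and
$\gamma(E)\subset\HH$, then $\Cont(F(\gamma(E)))=\nu_F(E)$.
\item[(ii)] For every Borel set $E\subset[0,\infty)$, we have
$\nu_F(\tau+E)=\nu^\tau_{F\circ f_\tau}(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split $E$ into finitely many compact intervals $I_j$ with disjoint
interiors. Put $S_j=\gamma(I_j)$, and suppose that $0<m_j<|F'|<M_j$ on $S_j$.
For small $h$,
\[
 F\bigl(S_j^{h/M_j}\bigr)\subset F(S_j)^h\subset F\bigl(S_j^{h/m_j}\bigr).
\]
So the upper and lower contents of $F(S_j)$ lie between
$m_j^2M_j^{d-2}\Cont(S_j)$ and $M_j^2m_j^{d-2}\Cont(S_j)$. By (N1), contents add
over adjacent time intervals, which forces $\Area(S_i^h\cap S_j^h)=o(h^{2-d})$
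for $i\ne j$. By the second inclusion, the same is true of the sets $F(S_j)$.
We may therefore sum the bounds over $j$. Refining the partition proves (i).

(ii) By the chain rule, it suffices to take for $F$ the identity, so that
$\nu_F=\mathrm d\Theta$. By (N1), and (i) applied to $\gamma^\tau$ and $f_\tau$,
the two measures agree on the open set $\{u:\gamma^\tau(u)\in\HH\}$. For all
other $u$, we have $\gamma(\tau+u)\in\R\cup\gamma([0,\tau])$. These times are
$\mathrm d\Theta$-null because $\mu(\R)=0$ and $\mu(\gamma([0,\tau]))=\Theta_\tau$.
\end{proof}

Call a conformal map $F:\HH\to\C$ \emph{admissible} if it extends to a
continuous map from $\overline\HH$ to the Riemann sphere, and
$\gamma_F:=F\circ\gamma$ almost surely stays in $\C$. Call a compact interval
$J\subset[0,\infty)$ \emph{tame} if, for some $C,\sigma>0$,
\begin{equation}\label{eq:tame}
 \nu_F([s,t])\le C(t-s)^\sigma,\qquad [s,t]\subset J.
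\end{equation}
For tame $J$, let $\xi_J$ be the curve $\gamma_F|_J$ run with the clock $\nu_F$,
that is, $\xi_J\bigl(\nu_F([\min J,t])\bigr)=\gamma_F(t)$ for $t\in J$. The next
two sections show that $\xi_J$ is balanced.

\begin{lemma}\label{lem:tame}
If $F$ is admissible, then almost surely every compact interval
$J\subset(0,\infty)$ is tame.
\end{lemma}

\begin{proof}
For $p>d$ and $[s,t]\subset J$, H\"older's inequality gives
\begin{equation}\label{eq:Lp}
 \nu_F([s,t])\le\Bigl(\int_{\gamma(J)\cap\HH}|F'|^p\dd\mu\Bigr)^{d/p}
 (\Theta_t-\Theta_s)^{1-d/p}.
\end{equation}
By (N1), $J$ is tame as soon as this integral is finite. Take $p=2$. The set
$\gamma(J)\cap\HH$ lies in $V_n=\{z\in\HH:|z|\ge1/n,\ |F(z)|\le n\}$ for some
$n\in\N$, and by \eqref{eq:green},
\[
 \EE\int_{V_n}|F'|^2\dd\mu\lesssim n^{2-d}\int_{V_n}|F'|^2\dd\Area
 =n^{2-d}\Area(F(V_n))<\infty.\qedhere
\]
\end{proof}

\section{Occupation estimates}\label{sec:occupation}

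The essential feature of the following bound is that it does not depend on the
map $f$.

\begin{lemma}\label{lem:onestep}
There is a constant $C_0=C_0(\kappa)$ with the following property. Let
$f:\HH\to\C$ be conformal, let $B\subset\C$ be a Borel set of area
$r^2\in(0,\infty)$, and let $0<\delta\le T/2$. Then
\[
 \PP\bigl[\nu_f\{t\in[\delta,T]:f(\gamma(t))\in B\}\ge\lambda\bigr]\le\tfrac12,
 \qquad\text{where }\lambda=C_0\,r^d\bigl(\log(T/\delta)\bigr)^{1-d/2}.
\]
\end{lemma}

\begin{proof}
Almost surely, $\inf_{t\ge1}|\gamma(t)|>0$ and $\sup_{t\le1}|\gamma(t)|<\infty$.
By scaling, there is $M=M(\kappa)\ge1$ such that, with probability at least
$3/4$, the set $\gamma([\delta,T])\cap\HH$ is contained in
\[
 V=\{z\in\HH:\sqrt\delta/M\le|z|\le M\sqrt T\}.
\]
On this event, the quantity in question is at most
$X=\int_{V\cap f^{-1}(B)}|f'|^d\dd\mu$. By \eqref{eq:green} and H\"older's
inequality with exponents $2/d$ and $2/(2-d)$,
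\[
 \EE X\lesssim\Bigl(\int_{f^{-1}(B)}|f'|^2\dd\Area\Bigr)^{d/2}
 \Bigl(\int_V|z|^{-2}\dd\Area\Bigr)^{1-d/2}
 \lesssim r^d\bigl(\log(T/\delta)\bigr)^{1-d/2}.
\]
For large $C_0$, Markov's inequality gives $\PP[X\ge\lambda]\le1/4$.
\end{proof}

\begin{proposition}\label{prop:occupation}
If $F$ is admissible, then almost surely $\xi_J$ satisfies {\rm(O)} for every
tame $J$.
\end{proposition}

\begin{proof}
Let $n\in\N$, and let $B$ be one of the $4n^24^n$ closed dyadic squares of side
$r=2^{-n}$ in $[-n,n]^2$. Take $T=n$ and $\delta=2^{-n^2}$ in
Lemma~\ref{lem:onestep}, so that $\lambda\lesssim n2^{-nd}$. Put
$m(E)=\nu_F\{t\in E:\gamma_F(t)\in B\}$, and define stopping times by
\[
 \tau_0=0,\qquad
 \tau_{k+1}=\inf\{t\ge\tau_k+\delta:m([\tau_k+\delta,t])\ge\lambda\},
\]
where $\inf\varnothing=\infty$. The measure $m$ has no atoms, and it is locally
finite on $(0,\infty)$ by Lemma~\ref{lem:tame}. Hence
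$m([\tau_k+\delta,\tau_{k+1}))\le\lambda$.

If $\tau_{k+1}\le n$, then $m(\tau_k+[\delta,n])\ge\lambda$. On
$\{\tau_k\le n\}$, the latter event has conditional probability at most $1/2$
given $\F_{\tau_k}$. This follows from Lemma~\ref{lem:covariance}(ii) at time
$\tau_k\wedge n$ and Lemma~\ref{lem:onestep} with $f=F\circ f_{\tau_k}$.
Therefore $\PP[\tau_{3n}\le n]\le8^{-n}$.

By the Borel--Cantelli lemma, almost surely $\tau_{3n}>n$ for all large $n$ and
all the squares $B$. In that case $[0,n]$ is covered by at most $3n$ intervals
of length $\delta$ and at most $3n$ intervals of $m$-mass at most $\lambda$.
If $J$ is tame, then for all large $n$ we have $J\subset[0,n]$ and
$\gamma_F(J)\subset[-n,n]^2$, and \eqref{eq:tame} gives
\[
 \Leb\bigl(\xi_J^{-1}(B)\bigr)=m(J)\le3n\bigl(C2^{-\sigma n^2}+\lambda\bigr)
 \le Cn^22^{-nd}.
\]
A ball of radius at most $2^{-n}$ is covered by nine dyadic squares of side
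$2^{-n}$, so (O) follows.
\end{proof}

\section{Natural-time H\"older continuity}\label{sec:holder}

\subsection{Distortion and independent trials}

Fix an admissible $F$ and put $\phi_t=F\circ g_t^{-1}$, so that
$F\circ f_t=\phi_t(\cdot+W_t)$. These maps are conformal on $\HH$ and satisfy
Loewner's equation $\partial_t\phi_t(z)=-2\phi_t'(z)/(z-W_t)$. Bieberbach's
inequality on the disc $B(z,\Im z)$, Loewner's equation, and its derivative in
$z$ give, in turn,
\begin{equation}\label{eq:loewner}
 \Bigl|\frac{\phi_t''(z)}{\phi_t'(z)}\Bigr|\le\frac4{\Im z},\qquad
 |\partial_t\phi_t(z)|\le\frac{2|\phi_t'(z)|}{\Im z},\qquad
 \Bigl|\frac{\partial_t\phi_t'(z)}{\phi_t'(z)}\Bigr|\le\frac{10}{(\Im z)^2}.
\end{equation}

\begin{lemma}\label{lem:distortion}
Let $N\ge2$, $x\in\R$ and $y>0$. Let $I\subset[0,\infty)$ be an interval of
length at most $N^2y^2$, and put
$R=I\times\{z:|\Re z-x|\le Ny,\ y/N\le\Im z\le Ny\}$. Then
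\[
 \diam\{\phi_t(z):(t,z)\in R\}\lesssim N^{17}y\inf_R|\phi_t'(z)|.
\]
\end{lemma}

\begin{proof}
Join two points of $R$ by raising $z$ to height $Ny$, moving it horizontally,
changing $t$, and lowering $z$ again. By \eqref{eq:loewner}, $\log|\phi_t'(z)|$
changes along this path by at most $16\log N+18$. Hence
$\sup_R|\phi_t'|\lesssim N^{16}\inf_R|\phi_t'|$. Along the same path,
$\phi_t(z)$ changes by at most $6Ny\sup_R|\phi_t'|$.
\end{proof}

\begin{lemma}\label{lem:trials}
Almost surely, for each $T\in\N$ there is $n_0$ with the following property.
If $n\ge n_0$, $y=2^{-n}$, and $I\subset[0,T]$ is a compact interval with
$y^2\le\Leb(I)\le4y^2$, then
\[
 \diam\{\phi_t(W_t+iv):t\in I,\ y/2\le v\le y\}\lesssim n^{35}\nu_F(I)^{1/d}.
\]
\end{lemma}

\begin{proof}
Write $S_K=[-K,K]\times[1/K,K]\subset\HH$. Since $\Theta_1>0$ and $\mu(\R)=0$, we
can fix $K=K(\kappa)\ge2$ so that
$\int_0^1\ind_{S_K}(\gamma(t))\dd\Theta_t\ge1/K$ with probability at least
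$1/2$. Call an interval $[u,u+\ell^2]$ \emph{good} if
\[
 \int_0^{\ell^2}\ind_{\ell S_K}(\gamma^u(t))\dd\Theta^u_t\ge\ell^d/K.
\]
This event has probability at least $1/2$ by scaling, and it depends only on
the increments of $W$ over the interval. By Lemma~\ref{lem:covariance}(ii), it
implies
\begin{equation}\label{eq:good}
 \ell\inf_{z\in W_u+\ell S_K}|\phi_u'(z)|\lesssim\nu_F([u,u+\ell^2])^{1/d}.
\end{equation}

Take $\ell=y/n$ and consider the intervals $[j\ell^2,(j+1)\ell^2]\subset[0,T]$,
$j\in\Z$. The probability that some $n^2-1$ consecutive ones all fail to be good
is at most $Tn^24^n2^{1-n^2}$, which is summable in $n$. So almost surely, for
all large $n$, each $I$ as in the statement contains a good interval
$[u,u+\ell^2]$ of this mesh. By L\'evy's modulus of continuity, for all large
$n$ the oscillation of $W$ on each such $I$ is at most $ny$.

Apply Lemma~\ref{lem:distortion} with $N=n^2$ and $x=W_u$. For $n\ge K$, the set
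$R$ contains $\{u\}\times(W_u+\ell S_K)$ and all the points $(t,W_t+iv)$ of the
statement. By \eqref{eq:good}, the diameter is
$\lesssim n^{34}(y/\ell)\,\nu_F(I)^{1/d}$, as claimed.
\end{proof}

\begin{proposition}\label{prop:holder}
If $F$ is admissible, then almost surely $\xi_J$ satisfies {\rm(H)} for every
tame $J$.
\end{proposition}

\begin{proof}
Fix $\alpha\in(0,1/d)$ and a tame $J\subset[0,T]$. Let $[s,t]\subset J$ satisfy
$4^{-n}\le t-s<4^{1-n}$ with $n\ge n_0$. The points
$P_k(u)=\phi_u(W_u+i2^{-k})$ converge to $\gamma_F(u)$, so
\[
 |\gamma_F(t)-\gamma_F(s)|\le|P_n(t)-P_n(s)|
 +\sum_{k\ge n}\ \sum_{u\in\{s,t\}}|P_{k+1}(u)-P_k(u)|.
\]
Bound the first term by Lemma~\ref{lem:trials} at level $n$ with $I=[s,t]$.
Bound the others by the same lemma at level $k$, with $I=[s,s+4^{-k}]$ or
$I=[t-4^{-k},t]$. Each interval used at level $k$ lies in $[s,t]$, so by
\eqref{eq:tame},
\[
 \nu_F(I)^{1/d}\le\nu_F([s,t])^\alpha\,\nu_F(I)^{1/d-\alpha}
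 \le C\,\nu_F([s,t])^\alpha\,4^{-k\sigma(1/d-\alpha)}.
\]
Since $\sum_kk^{35}4^{-k\sigma(1/d-\alpha)}<\infty$, we get
$|\gamma_F(t)-\gamma_F(s)|\le C\nu_F([s,t])^\alpha$. Any subinterval of $J$ can be
split into a bounded number of intervals of length less than $4^{1-n_0}$, so this
inequality holds for all $[s,t]\subset J$. This is (H).
\end{proof}

\subsection{Proofs of the first two dimension theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We recall the definition of $\eta$; see \cite[Sections~2.1 and~3]{ZhanHolder}.
Its first arm $\eta|_{(-\infty,0]}$ is a whole-plane SLE$_\kappa(2)$ curve from
$\infty$ to $0$, which visits $0$ only at its end. Given this arm, the second
arm is, up to parametrization, chordal SLE$_\kappa$ from $0$ to $\infty$ in a
complementary domain $U$. Thus
\[
 \eta(\Phi_t)=F(\gamma(t)),\qquad t\ge0,
\]
where $F:\HH\to U$ is a conformal map determined by the first arm, $\gamma$ is
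independent of that arm, and $\Phi$ is an increasing homeomorphism of
$[0,\infty)$. The first arm is a continuous curve in the sphere, so $F$ extends
continuously to $\overline\HH$. Hence $F$ is almost surely admissible, and our
results apply conditionally on $F$.

We claim that $\mathrm d\Phi=\nu_F$. On the open set $\{t:\gamma(t)\in\HH\}$, this
follows from Lemma~\ref{lem:covariance}(i), because $\eta$ is parametrized by
Minkowski content. At all other times, $\eta(\Phi_t)$ lies on the first arm. As
observed in \cite[Section~3.1]{ZhanHolder}, stationarity of increments gives
\[
 \PP\bigl[\eta(s)\in\eta((-\infty,0])\bigr]
 =\PP\bigl[0\in\eta((-\infty,-s])\bigr]=0,\qquad s>0.
\]
By Fubini's theorem, those times are $\mathrm d\Phi$-null, and the claim follows.

By Lemma~\ref{lem:tame} and Propositions~\ref{prop:occupation}
and~\ref{prop:holder}, $\eta$ is almost surely balanced on every compact
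subinterval of $(0,\infty)$. By stationarity of increments, the same holds in
$(-n,\infty)$ for every $n\in\N$. Proposition~\ref{prop:criterion} now gives
\eqref{eq:main} for all bounded sets. Countable stability extends it to all sets
for $\dimH$ and $\dimP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Let $F$ be the identity. Then $\nu_F=\mathrm d\Theta$, and every interval $[0,T]$
is tame by (N1). By Propositions~\ref{prop:occupation} and~\ref{prop:holder},
$\gamma\circ\Theta^{-1}$ is almost surely balanced on every compact interval. We
conclude as above.
\end{proof}

\section{Minkowski content parametrization in bounded domains}\label{sec:content}

Let $D,a,b$ be as in Theorem~\ref{thm:smooth}. Fix a conformal map $F$ from $\HH$
onto $D$ with $F(0)=a$ and $F(\infty)=b$. It is admissible by Carath\'eodory's
theorem. Set $\gamma_F(\infty)=b$ and $\Gamma=\gamma([0,\infty))$. We must check
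that no Minkowski content accumulates at $\partial D$.

Tile $\HH$ by the squares $Q=[j2^{-n},(j+1)2^{-n})\times[2^{-n},2^{1-n})$, where
$j,n\in\Z$. Let $\ell_Q$ be the side and $z_Q$ the center of $Q$. We use one more
fact from the construction of natural time, \cite[Lemma~3.5]{LR}:
\begin{equation}\label{eq:maximal}
 Z_Q:=\sup_{0<h\le\ell_Q}h^{d-2}\Area\bigl((\Gamma\cap Q)^h\bigr)
 \quad\text{satisfies}\quad
 \EE Z_Q\lesssim\int_QG\dd\Area\lesssim\ell_Q^d.
\end{equation}

\begin{proposition}\label{prop:content}
Almost surely, $L:=\nu_F([0,\infty))\in(0,\infty)$, and
$\Cont(\gamma_F([s,t]))=\nu_F([s,t))$ for all $0\le s<t\le\infty$.
\end{proposition}

\begin{proof}
Put $\rho_Q=\ell_Q|F'(z_Q)|$. By Koebe's theorems, $|F'|\asymp\rho_Q/\ell_Q$ on $Q$,
and $\dist(\cdot,\partial D)\asymp\rho_Q$ on $F(Q)$. Since $\partial D$ has finite
length, $\Area((\partial D)^h)=O(h)$ as $h\downarrow0$. As $d>1$, it follows that
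\[
 \sum_Q\rho_Q^d\asymp\int_D\dist(w,\partial D)^{d-2}\,\Area(\mathrm dw)<\infty.
\]
Hence $\EE L=\int_\HH|F'|^dG\dd\Area\lesssim\sum_Q\rho_Q^d<\infty$, and clearly $L>0$.
Likewise, by \eqref{eq:maximal}, the variables $Y_Q=(\rho_Q/\ell_Q)^dZ_Q$ almost
surely have a finite sum.

The Lipschitz constant of $F$ on $Q$ is $\lesssim\rho_Q/\ell_Q$, and
$\Area(S^h)\asymp h^2\Nc(S,h)$ for every bounded set $S$. Therefore
\[
 h^{d-2}\Area\bigl(F(\Gamma\cap Q)^h\bigr)\lesssim Y_Q\qquad\text{if }h\le\rho_Q.
\]
The $h$-neighborhoods of $\partial D$ and of all the sets $F(Q)$ with $\rho_Q<h$ lie
in $(\partial D)^{Ch}$, whose area is $o(h^{2-d})$.

Let $\mathcal Q$ be a finite family of squares. The times in $[s,t]$ at which $\gamma$
is in the closure of one of them form a compact subset of the open set
$\{u:\gamma(u)\in\HH\}$. They are therefore contained in a finite union
$E\subset[s,t]$ of compact intervals with $\gamma(E)\subset\HH$. By
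Lemma~\ref{lem:covariance}(i) and the preceding paragraph,
\[
 \nu_F(E)\le\underline{\Cont}(\gamma_F([s,t]))
 \le\overline{\Cont}(\gamma_F([s,t]))
 \le\nu_F(E)+C\sum_{Q\notin\mathcal Q}Y_Q,
\]
where $C$ does not depend on $\mathcal Q$. As $\mathcal Q$ increases to the whole
tiling, both outer terms tend to $\nu_F([s,t))$.
\end{proof}

Running $\gamma_F$ with the clock $\nu_F$ thus gives the parametrization
$\gamma_D:[0,L]\to\overline D$ required in Theorem~\ref{thm:smooth}.

\section{Uniform dimension theorem for bounded domains}\label{sec:smooth}

We keep the notation of Section~\ref{sec:content}. Since any exponent is allowed
in \eqref{eq:tame}, a crude bound at the endpoint suffices. The classical
length--area method provides one.

\begin{lemma}\label{lem:endpoint}
If the endpoint condition holds at $a$, then almost surely every interval $[0,T]$
is tame.
\end{lemma}

\begin{proof}
Let $\Lambda(r)$ be the area of $D_r=F(\HH\cap B(0,r))$, and let $l(r)$ be the length
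of the crosscut $F(\HH\cap\partial B(0,r))$. The bisector of the angle at $a$
contains a segment $(a,w_0]\subset D$ on which $|w-a|\le C\dist(w,\partial D)$. For
small $r$, the crosscut meets this segment and ends on $\partial D$, so it lies
within distance $Cl(r)$ of $a$. The rest of $\partial D_r$ consists of $F([-r,0])$
and $F([0,r])$. These are short pieces of regular $C^1$ arcs, so the diameter of
each is at most twice the distance between its ends. Hence $\diam D_r\le Cl(r)$.
By the Cauchy--Schwarz inequality, for almost every small $r$,
\[
 \Lambda(r)\le Cl(r)^2\le C\pi r^2\int_0^\pi|F'(re^{i\vartheta})|^2\dd\vartheta
 =C\pi r\Lambda'(r).
\]
Integrating gives $\Lambda(r)\le Cr^\theta$ for some $\theta>0$ and all $r\le1$.

Let $A_k=\{z\in\HH:2^{-k-1}\le|z|<2^{-k}\}$ for $k\ge0$. For $p\in(d,2)$,
\eqref{eq:green} and H\"older's inequality give
\[
 \EE\int_{A_k}|F'|^p\dd\mu\lesssim2^{k(2-d)}\Lambda(2^{-k})^{p/2}\Area(A_k)^{1-p/2}
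 \le C2^{k(p-d-\theta p/2)}.
\]
This is summable in $k$ when $p$ is close to $d$. By \eqref{eq:Lp}, $[0,t_0]$ is then
tame whenever $\gamma([0,t_0])\subset B(0,1)$. For $0<t_0<T$, the interval $[t_0,T]$
is tame by Lemma~\ref{lem:tame}, so $[0,T]$ is tame too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Proposition~\ref{prop:content} provides $\gamma_D$. By Lemma~\ref{lem:tame} and
Propositions~\ref{prop:occupation} and~\ref{prop:holder}, $\gamma_D$ is almost surely
balanced on every compact subinterval of $(0,L)$. Proposition~\ref{prop:criterion}
and countable stability give the assertion for $\dimH$ and $\dimP$.

Suppose that the endpoint condition holds at $a$ and $b$. Using
Lemma~\ref{lem:endpoint} in place of Lemma~\ref{lem:tame}, we see that $\gamma_D$ is
balanced on $[0,L/2]$. The time reversal of chordal SLE$_\kappa$ from $a$ to $b$ is, up
to parametrization, chordal SLE$_\kappa$ from $b$ to $a$; see \cite{ZhanRev} for
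$\kappa\le4$ and \cite{MS} for $4<\kappa<8$. The curve $t\mapsto\gamma_D(L-t)$ is still
parametrized by Minkowski content, so it too is almost surely balanced on $[0,L/2]$.
Hence $\gamma_D$ is balanced on $[0,L]$, and Proposition~\ref{prop:criterion} gives the
assertion for both box dimensions.
\end{proof}

\section{Exact local dimension of natural occupation}\label{sec:local}

The local dimension result \cite[Proposition~7.1]{ZhanUniform} also follows, since it
holds for every balanced curve.

\begin{proposition}
If $\xi$ is balanced on a nondegenerate compact interval $I$, then
\[
 \lim_{r\downarrow0}\frac{\log\Leb\bigl(\xi^{-1}(B(z,r))\bigr)}{\log r}=d,
 \qquad\text{uniformly in }z\in\xi(I).
\]
\end{proposition}

\begin{proof}
Property (O) bounds the occupation time above by $Cr^\beta$ for each $\beta<d$. If
$z=\xi(t)$ and $\alpha<1/d$, then by (H) all times in $I$ within $r^{1/\alpha}/C$ of $t$
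are mapped into $B(z,r)$. For small $r$, the occupation time is therefore at least
$r^{1/\alpha}/C$. Let $\beta\uparrow d$ and $\alpha\uparrow1/d$.
\end{proof}

\end{document}
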